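\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\db}{\bar{\partial}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Quantum solvability of $\delta$-type mass systems with arbitrary analytic potentials: A complete criterion for coupling constant quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the mass $2/x^4$, the potential $\lambda x^2$ and a special family of orderings, a parity condition at the origin is known to quantize the coupling $\lambda$ and to leave the energy continuous. In this paper, we find every potential with this behaviour. We allow any mass $m_0x^{-4}(1+O(x^2))$ that is meromorphic at the origin, the general ordered Hamiltonian, and any potential that is holomorphic in a punctured neighbourhood of the origin. The answer follows from a rigidity theorem for the Schr\"odinger equation on a closed convex contour. The trace of the monodromy is independent of the energy if and only if the potential continues meromorphically to the interior, with at most double poles, of which at most one has nontrivial monodromy. For potentials that vanish to second order at the origin, the systems obtained correspond exactly to the decaying bispectral potentials of Duistermaat and Gr\"unbaum.
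\end{abstract}

\section{Introduction}

Hamiltonians with a position-dependent mass describe carriers in graded semiconductors, and they also arise from nonlinear oscillators of quadratic Li\'enard type \cite{tiwari,review}. To quantize them one has to order the mass and momentum operators, and a general form of the ordering was given by Trabelsi et al \cite{trabelsi}. If the mass is singular at a point, one also needs a rule that connects the wave function across that point.

Chithiika Ruby, Chandrasekar and Lakshmanan \cite{source} studied the $\delta$-type mass $m=2/x^4$ with the potential $V=\lambda x^2$. They used the single-term orderings $m^{\alpha_1}\hat p\,m^{\beta_1}\hat p\,m^{\gamma_1}$ with $\gamma_1-\alpha_1=3/4$, and required the Bessel function solution to have definite parity when continued to $x<0$. This gives
\begin{equation}
\lambda=\frac{\hbar^2}{4}\left[n^2-\left(2\alpha_1+2\gamma_1+\tfrac32\right)^2\right],\qquad n=1,2,\dots, \label{old}
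\end{equation}
with no quantization of the energy. The derivation depends on the explicit solution, so it does not tell which other systems behave in this way.

We shall see that the question amounts to finding all potentials $U$ for which the monodromy of $-\phi''+U\phi=E\phi$ along a closed contour has a trace independent of $E$. Much is known when the whole monodromy matrix is the identity. Duistermaat and Gr\"unbaum \cite{dg} found the local conditions at a pole and classified the decaying rational potentials. Further rational families were treated by Oblomkov \cite{oblomkov}, by Gibbons and Veselov \cite{gv} and, with a polynomial weight and monodromy $\pm I$, by Grigorev and Mukhin \cite{gm}. The closest result to ours is due to Ishkin \cite{ishkin}, who does not assume rationality. He showed that identity monodromy on a convex contour forces the potential to continue meromorphically inside, with poles of Duistermaat--Gr\"unbaum type. For nontrivial monodromy, Golubkov \cite{golubkov1} gave conditions on the matrix and its trace under which a power of the matrix is $\pm I$, together with examples. He also determined the growth of the matrix at an isolated singular point \cite{golubkov2}. To our knowledge, the potentials with constant trace have not been determined before.

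In this work, we determine them (theorem 1). For analytic potentials, this extends Ishkin's criterion from the identity matrix to an arbitrary constant trace. No assumption is made on the potential inside the contour. We then obtain a necessary and sufficient condition for coupling constant quantization (theorem 2), and an explicit list of the systems whose potential vanishes to second order at the origin (theorem 3).

The systems are introduced in section 2 and quantized in section 3. In section 4, we use semiclassical solutions to show that a constant trace singles out one point inside the contour. In section 5, we continue the potential up to that point. The quantization of the coupling is discussed in section 6, and the last section contains a summary.

\section{A class of $\delta$-type mass systems and its classical form}

Consider $H=p^2/(2m(x))+V(x)$, where the mass is meromorphic at the origin with
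\begin{equation}
m(x)=\frac{m_0}{x^4}\left(1+O(x^2)\right),\qquad m_0>0, \label{mass}
\end{equation}
and $V$ is holomorphic in some punctured disc $0<|x|<x_0$. The potential may have a pole or an essential singularity at $x=0$. Every even positive mass with a fourth-order pole has the form (\ref{mass}). The equation of motion is the quadratic Li\'enard equation
\[
\ddot x+\frac{m'}{2m}\dot x^2+\frac{V'}{m}=0 .
\]

Since $\sqrt m$ has no residue at the origin, the coordinate
\begin{equation}
y(x)=-\frac1\hbar\int^x\sqrt{2m}\,dx=\frac{\sqrt{2m_0}}{\hbar x}+O(x) \label{ycoord}
\end{equation}
is single valued. It maps a neighbourhood of $x=0$ conformally onto a neighbourhood of $y=\infty$, and the classical energy becomes $\hbar^2\dot y^2/4+V$.

\section{Quantization with a general ordering}

We take the general ordered Hamiltonian \cite{trabelsi}
\[
\hat H=\frac12\sum_{i}w_i\,m^{\alpha_i}\hat p\,m^{\beta_i}\hat p\,m^{\gamma_i}+V,\qquad \alpha_i+\beta_i+\gamma_i=-1,\qquad\sum_iw_i=1,
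\]
with finitely many terms and real parameters. Write $\bar X=\sum_iw_iX_i$, $\sigma=\bar\gamma-\bar\alpha$ and $\ell=m'/m$. Then $\hat H\psi=E\psi$ reads
\begin{equation}
\psi''+(\sigma-1)\ell\psi'+\left[\bar\gamma\ell'-(\bar\gamma+\overline{\alpha\gamma})\ell^2+\frac{2m}{\hbar^2}(E-V)\right]\psi=0. \label{pdm}
\end{equation}
The point canonical transformation $\psi=m^{1/4-\sigma/2}\phi(y)$ turns this into
\begin{equation}
-\frac{d^2\phi}{dy^2}+U(y)\phi=E\phi, \label{se}
\end{equation}
where
\begin{equation}
U=V+\frac{\hbar^2}{2m}\left[\left(\frac3{16}+\frac{\bar\alpha+\bar\gamma}{2}+\frac{\sigma^2}{4}+\overline{\alpha\gamma}\right)\ell^2-\left(\frac14+\frac{\bar\alpha+\bar\gamma}{2}\right)\ell'\right]. \label{U}
\end{equation}
The function $U(y)$ is holomorphic outside some disc, and is otherwise arbitrary. Two combinations of the ordering parameters will be needed:
\begin{equation}
d=2\sigma-\tfrac32,\qquad \nu_0^2=\left(2\bar\alpha+2\bar\gamma+\tfrac32\right)^2+16\left(\overline{\alpha\gamma}-\bar\alpha\bar\gamma\right). \label{dnu}
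\end{equation}
In terms of these, $U-V=(\nu_0^2-\frac14)y^{-2}+O(y^{-4})$. The remainder vanishes for $m=2/x^4$.

\subsection{Parity and single-valuedness}

The parity rule of Ref.~\cite{source} asks that the continuation of $\psi$ satisfy $\psi(e^{i\pi}x)=\pm\psi(x)$. Such a solution is single valued around the origin. Conversely, if $m$ and $V$ are even, the even and odd parts of a single-valued solution are again solutions. We therefore call $E\in\mathbb C$ \emph{admissible} if (\ref{pdm}) has a nonzero solution that is single valued around $x=0$. This is the parity rule for even systems, and it also makes sense without symmetry.

The rule is an additional postulate. For $V=\lambda x^2$, the end $y=\infty$ is of limit-point type, so self-adjointness imposes no condition at $x=0$. (Quesne \cite{quesne} has shown, for another variable mass model, that a parameter reported to be quantized need not be.) Our purpose is to find exactly what the rule implies.

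\subsection{Energy}

Let $M(E)$ be the monodromy matrix of (\ref{se}) along a large circle, acting on the data $(\phi,\phi')$ at a base point. Let $\Delta(E)=\operatorname{tr}M(E)$. As $\det M=1$, the trace depends neither on the base point nor on the orientation. The factor $m^{1/4-\sigma/2}$ is $x^{d+1/2}$ times a single-valued function. Hence $E$ is admissible if and only if
\begin{equation}
\Delta(E)=-2\cos2\pi d. \label{adm}
\end{equation}
The entries of $M$ are entire functions bounded by $C\exp(C|E|^{1/2})$. By Jensen's formula, either (\ref{adm}) holds for all $E$, or it has only $O(\sqrt r)$ roots in $|E|\le r$. A continuum of admissible energies thus requires $\Delta$ to be constant.

\section{Semiclassical solutions on a closed contour}

In this section and the next, we assume only that $U$ is holomorphic near the boundary $\Gamma$ of a bounded convex domain $D$, and $M$ is the clockwise monodromy along $\Gamma$. After moving $\Gamma$ slightly, we may take it to be smooth with positive curvature. Fix $\rho>0$ such that $2\rho$ is less than every radius of curvature and $U$ is holomorphic within distance $2\rho$ of $\Gamma$.

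We put $E=-\kappa^2$ and $W(f,g)=fg'-f'g$. All estimates refer to large $|\kappa|$ and are uniform in $\arg\kappa$.

\subsection{The monodromy matrix}

Let $q(\kappa)$ be the point of $\Gamma$ at which $\re\kappa y$ is largest, and set
\[
h(\kappa)=\re\kappa q(\kappa),\qquad Q(\kappa)=q(\kappa)+\rho\,\bar\kappa/|\kappa| .
\]
Let $\Gamma_1$ be the path that runs straight from $Q(\kappa)$ to $q(\kappa)$, counterclockwise along $\Gamma$ to $q(-\kappa)$, and then straight to $Q(-\kappa)$. Let $\Gamma_2$ be the same path with the clockwise arc. On both paths $\re\kappa y$ decreases.

Let $f(y,\kappa)$ be the solution with $f=e^{-\kappa y}$ and $f'=-\kappa e^{-\kappa y}$ at $y=Q(\kappa)$, and let $f_j$ be its continuation along $\Gamma_j$. The function $u=e^{\kappa y}f_j$ obeys
\[
u(y)=1+\int_{Q(\kappa)}^y\frac{e^{2\kappa(y-t)}-1}{2\kappa}\,U(t)u(t)\,dt,
\]
in which $|e^{2\kappa(y-t)}|\le1$. Iteration gives, uniformly on $\Gamma_j$,
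\begin{equation}
f_j=e^{-\kappa y}\left(1+O(\kappa^{-1})\right),\qquad f_j'=-\kappa e^{-\kappa y}\left(1+O(\kappa^{-1})\right). \label{wkb}
\end{equation}
The solution $g=f(\cdot,-\kappa)$ starts at the other end of the paths. Its continuation backwards along $\Gamma_j$ is $g_j=f_{3-j}(\cdot,-\kappa)$. Define
\[
A_j(\kappa)=\frac{W(f_j,g_j)}{2\kappa}=1+O(\kappa^{-1}),\qquad b(\kappa)=\frac{A_2}{A_1},\qquad s(\kappa)=\frac{W(f_1,f_2)}{2\kappa},
\]
where the last Wronskian is taken near $Q(-\kappa)$. These are smooth single-valued functions of $\kappa$.

The arcs of $\Gamma_j$ can be pushed onto the inner parallel curve at distance $\rho$. This curve is convex, so (\ref{wkb}) remains valid on the deformed paths. Evaluating $W(f_1,f_2)$ at the point where the deformed arcs rejoin, we get
\begin{equation}
|s(\kappa)|\le Ce^{2h(-\kappa)-2\rho|\kappa|}. \label{sbound}
\end{equation}

Comparison of Wronskians gives
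\begin{equation}
\begin{aligned}
A_1f_2&=A_2f_1+s(\kappa)g &&\text{near }Q(-\kappa),\\
A_1g_2&=A_2g_1-s(-\kappa)f &&\text{near }Q(\kappa).
\end{aligned}\label{conn}
\end{equation}
Hence one clockwise circuit acts on the solutions along $\Gamma_1$ as
\begin{equation}
f_1\mapsto bf_1+\frac{s(\kappa)}{A_1}g_1,\qquad
g_1\mapsto\frac{s(-\kappa)}{A_1}f_1+\left(\frac1b+\frac{s(\kappa)s(-\kappa)}{A_1A_2}\right)g_1. \label{mono}
\end{equation}
Taking the trace, we find
\begin{equation}
s(\kappa)s(-\kappa)=A_1A_2\left[\Delta-2-\frac{(b-1)^2}{b}\right]. \label{trace}
\end{equation}

\subsection{Dependence on the spectral parameter}

The functions $s$ and $b$ need not be holomorphic, because the starting point $Q=Q(\kappa)$ moves with $\arg\kappa$. We now estimate their derivatives $\db=\partial/\partial\bar\kappa$.

At fixed $\kappa$, differentiation of the initial conditions shows that $\partial f/\partial Q$ is the solution with data $(0,-U(Q)e^{-\kappa Q})$ at $Q$. Put $\chi=U(Q)\,\db Q/(2\kappa)$. This is $O(\kappa^{-2})$, since $Q$ is homogeneous of degree zero. Expanding in the basis $f_j,g_j$, we have
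\begin{equation}
\db f_j=\xi_jf_j+\epsilon_jg_j, \label{dbf}
\end{equation}
with
\begin{equation}
\xi_j=\frac{\chi e^{-\kappa Q}g_j(Q)}{A_j}=O(\kappa^{-2}),\qquad
\epsilon_j=-\frac{\chi e^{-2\kappa Q}}{A_j}=O\!\left(e^{-2h(\kappa)-2\rho|\kappa|}\right). \label{xieps}
\end{equation}
It follows that
\begin{equation}
\db s=(\xi_1+\xi_2)s-\epsilon_1A_2+\epsilon_2A_1, \label{dbs}
\end{equation}
and that $\db A_j=[\xi_j(\kappa)-\xi_{3-j}(-\kappa)]A_j$. Thus $\db\log b$ is the sum of the values of $\xi_2-\xi_1$ at $\kappa$ and at $-\kappa$. The second relation in (\ref{conn}) gives
\[
\xi_2-\xi_1=-\frac{\chi e^{-2\kappa Q}s(-\kappa)}{A_1A_2}.
\]
By (\ref{sbound}), we conclude that $\db b=O(e^{-4\rho|\kappa|})$.

Let $\vartheta(\kappa)$ be a smooth cutoff that vanishes on a large disc and equals $1$ near infinity, and put $B=\vartheta\cdot(b-1)$. Since $B\to0$ at infinity, the Cauchy--Pompeiu formula gives, for every $N\ge1$,
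\[
B(\kappa)=\frac1\pi\int\frac{\db B(\zeta)}{\kappa-\zeta}\,d^2\zeta
=\sum_{n=1}^N\frac{b_n}{\kappa^n}+\frac{1}{\pi\kappa^N}\int\frac{\zeta^N\,\db B(\zeta)}{\kappa-\zeta}\,d^2\zeta,
\]
where $b_n=\pi^{-1}\int\zeta^{n-1}\db B\,d^2\zeta$. As $|\zeta|^Ne^{-\rho|\zeta|}\le(N/(e\rho))^N$, the last term is at most $C(N/(e\rho|\kappa|))^N$, with $C$ independent of $N$. If every $b_n$ vanishes, we take $N$ to be the integer part of $\rho|\kappa|$. Therefore
\begin{equation}
\text{either}\quad b-1\sim b_n\kappa^{-n}\ \text{ with }b_n\ne0,\qquad\text{or}\quad b-1=O(e^{-\rho|\kappa|}). \label{alt}
\end{equation}

\subsection{Constant trace}

Suppose now that $\Delta$ is constant. We show that there is a point $a\in D$, at distance at least $\rho$ from $\Gamma$, such that
\begin{equation}
|s(\kappa)|\le C\left|e^{-2a\kappa}\right|. \label{key}
\end{equation}

\emph{(i) Either $\Delta\ne2$, or the first alternative in (\ref{alt}) holds.} By (\ref{trace}), $|s(\kappa)s(-\kappa)|$ lies between two positive multiples of $|\kappa|^{-2n}$ for some $n\ge0$. With (\ref{sbound}), this gives
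\[
|s(\kappa)|\ge c|\kappa|^{-2n}e^{-2h(\kappa)+2\rho|\kappa|},\qquad c>0 .
\]
So $s$ has no zeros in some region $|\kappa|\ge r_1$, and $\db s/s=O(\kappa^{-2})$ by (\ref{xieps}) and (\ref{dbs}). The Cauchy transform
\[
R(\kappa)=\frac1\pi\int_{|\zeta|>r_1}\frac{\db s(\zeta)}{s(\zeta)}\,\frac{d^2\zeta}{\kappa-\zeta}
\]
is therefore bounded. If $k$ is the winding number of $s$ on large circles, then $s=\kappa^ke^{R+G}$, where $G$ is single valued and holomorphic for $|\kappa|>r_1$.

By (\ref{sbound}), $\re G\le C|\kappa|$. The Borel--Carath\'eodory inequality, applied to the entire part of the Laurent series, gives $G=-2a\kappa+O(1)$ for a constant $a$. Thus $|s(\kappa)|$ is comparable to $|\kappa|^k|e^{-2a\kappa}|$. The size of $s(\kappa)s(-\kappa)$ forces $k=-n\le0$, which proves (\ref{key}). Comparison with (\ref{sbound}) gives $\re\kappa a\le h(\kappa)-\rho|\kappa|$ in every direction, so $a$ is located as claimed.

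\emph{(ii) $\Delta=2$ and $b-1=O(e^{-\rho|\kappa|})$.} Now (\ref{trace}) gives $s(\kappa)s(-\kappa)=O(e^{-2\rho|\kappa|})$. Let $y_0\in\Gamma$ be the base point of $M$. The function
\[
|s(\kappa)e^{2\kappa y_0}|-|s(-\kappa)e^{-2\kappa y_0}|
\]
is continuous and odd. It therefore vanishes at a pair of points $\pm\kappa$ on every large circle $|\kappa|=r$, and at these points both terms are $O(e^{-\rho r})$. Choose the sign for which $y_0$ lies on $\Gamma_1$. In the basis $e^{\kappa y_0}f_1$, $e^{-\kappa y_0}g_1$, the map (\ref{mono}) then differs from the identity by $O(e^{-\rho r})$. Passing to the data at $y_0$ by (\ref{wkb}), we see that every entry $X(E)$ of $M(E)-I$ satisfies
\begin{equation}
\min_{|E|=r^2}|X(E)|=O(re^{-\rho r}). \label{minmod}
\end{equation}

We use the classical device of rotating the zeros onto one ray \cite{boas}. If $X\not\equiv0$, Hadamard's theorem gives $X=cE^l\prod_n(1-E/E_n)$, with $O(\sqrt t)$ zeros in $|E|\le t$. Then
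\[
X_*(r)=|c|\,r^{2l}\prod_n\left(1-r^2/|E_n|\right)
\]
is a nonzero even entire function of exponential type. For real $r$, its modulus is at most the left side of (\ref{minmod}). Its Fourier transform is thus analytic in a strip, and has compact support by the Paley--Wiener theorem. This is impossible. Hence $M\equiv I$, so $s\equiv0$ by (\ref{mono}), and (\ref{key}) holds for any choice of $a$.

\section{Continuation of the potential}

We next deduce from (\ref{key}) that $U$ continues to $D$. The tools are a Laplace representation of the Weyl function, as in Simon's theory of the $A$-amplitude \cite{simon}, the Gelfand--Levitan equation \cite{marchenko}, and Dyson's determinant formula \cite{dyson}.

Fix a point of $\Gamma$. Translate and rotate $y$ so that this point is $0$ and the outward normal there is $+1$. With the corresponding changes of $\kappa$, $U$ and $a$, the estimates of section 4 keep their form. Now $h\ge0$ and $\eta_0=-\re a\ge\rho$.

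\subsection{The Weyl function}

For nonreal $\kappa$, the point $0$ lies on exactly one path $\Gamma_j$. With this $j$, put
\[
v(\kappa)=1+\frac{f_j'(0)}{\kappa f_j(0)}=O(\kappa^{-1}).
\]
The two determinations agree near the positive axis, where $q(\kappa)$ is near $0$. Across the negative axis $v$ has the jump $\pm2s/(f_1(0)f_2(0))$, which is $O(e^{-2\eta_0|\kappa|})$ by (\ref{key}). Off this axis, (\ref{dbf}) gives
\[
\db v=\frac{2\epsilon_jA_j}{f_j(0)^2}=O\!\left(e^{-2h(\kappa)-2\rho|\kappa|}\right).
\]
Apply the Cauchy--Pompeiu formula to $\vartheta v$ in the slit plane. For large positive $\kappa$, we obtain
\[
v(\kappa)=\int\frac{d\omega(\zeta)}{\kappa-\zeta}.
\]
Here the complex measure $\omega$ consists of an area density $O(e^{-2h(\zeta)-2\rho|\zeta|})$ and a line density $O(e^{-2\eta_0|\zeta|})$ on the negative axis.

Define
\[
\Phi(z)=\int e^{\zeta z}\,d\omega(\zeta),\qquad
\Omega=\{y:\ \operatorname{dist}(y,D)<\rho/2,\ \re(y-a)>0\}.
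\]
The domain $\Omega$ is convex and contains $0$. In it, $\re\zeta y\le h(\zeta)+\rho|\zeta|/2$. Hence $\Phi(2y)$ is holomorphic in $\Omega$, and
\begin{equation}
|\Phi(2y)|\le\frac{C}{\re(y-a)},\qquad y\in\Omega. \label{phibound}
\end{equation}
Integrating first over $z$, we also find, as $\kappa\to+\infty$,
\begin{equation}
v(\kappa)-\int_0^{\rho/2}\Phi(z)e^{-\kappa z}dz=e^{-\kappa\rho/2}\int\frac{e^{\zeta\rho/2}\,d\omega(\zeta)}{\kappa-\zeta}=O(e^{-\kappa\rho/2}). \label{laplace}
\end{equation}

\subsection{The Gelfand--Levitan equation}

Let $0<y<\rho/4$. The solutions with data $(1,0)$ and $(0,1)$ at the origin can be written as
\begin{equation}
\begin{aligned}
\phi_c(y)&=\cosh\kappa y+\int_0^yL(y,t)\cosh\kappa t\,dt,\\
\phi_s(y)&=\frac{\sinh\kappa y}{\kappa}+\int_0^yK(y,t)\frac{\sinh\kappa t}{\kappa}\,dt .
\end{aligned}\label{transf}
\end{equation}
The kernels are continuous and independent of $\kappa$, with $K(y,0)=0$ and $K(y,y)=\frac12\int_0^yU$. These facts hold for complex potentials \cite[chapter 1]{marchenko}. Extend $L$ evenly and $K$ oddly in $t$.

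For $\kappa\to+\infty$, the point $y$ lies on the first segment of both paths. So (\ref{wkb}) gives
\[
\phi_c(y)+\kappa(v-1)\phi_s(y)=f(y)/f(0)=O(e^{-\kappa y}).
\]
On inserting (\ref{laplace}) and (\ref{transf}), we get $\int_{-y}^yZ(t)e^{\kappa t}dt=O(e^{-\kappa y})$, where
\begin{equation}
Z(t)=L(y,t)-K(y,t)+\Phi(y-t)+\int_t^yK(y,u)\Phi(u-t)\,du. \label{Z}
\end{equation}
The function $\int_{-y}^yZ(t)e^{\kappa(t+y)}dt$ is entire of exponential type in $\kappa$. It is bounded on the closed left half-plane and on the positive axis, and it tends to zero as $\kappa\to-\infty$. By the Phragm\'en--Lindel\"of principle and Liouville's theorem it vanishes, so $Z=0$.

The relation $Z(t)-Z(-t)=0$, for $0\le t\le y$, is the Gelfand--Levitan equation
\begin{equation}
K(y,t)+F(y,t)+\int_0^yK(y,u)F(u,t)\,du=0, \label{gl}
\end{equation}
with $F(u,t)=\frac12[\Phi(u+t)-\Phi(|u-t|)]$. We rescale it to the unit interval by setting
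\[
F_y(u,t)=\frac y2\left[\Phi(y(u+t))-\Phi(y|u-t|)\right],\quad 0\le u,t\le1,\qquad \tau(y)=\det(I+F_y).
\]
The logarithmic derivative of a Fredholm determinant with respect to the end point of the interval is the resolvent kernel at that end point. By (\ref{gl}), this says that $(\log\tau)'=-K(y,y)$ for small $y>0$. Hence
\begin{equation}
U=-2(\log\tau)''. \label{dyson}
\end{equation}

Since $\Omega$ is convex and contains $0$, the kernel $F_y$ is defined and holomorphic in $y$ throughout $\Omega$. So $\tau$ is holomorphic in $\Omega$, with $\tau(0)=1$, and (\ref{dyson}) continues $U$ meromorphically to $\Omega$.

The solutions continue as well. By (\ref{gl}), $yK(y,y\,\cdot)=-(I+F_y)^{-1}F_y(1,\cdot)$. Fredholm's formulas show that $\tau(y)\,yK(y,yt)$ is holomorphic in $y\in\Omega$ and jointly continuous for $0\le t\le1$. The same is true of $\tau(y)\,yL(y,yt)$, because (\ref{Z}) vanishes. By (\ref{transf}), all solutions of (\ref{se}) are meromorphic in $\Omega$ for every $E$. We call a pole of $U$ \emph{apparent} if all solutions are meromorphic there for every $E$. Thus all poles in $\Omega$ are apparent.

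\subsection{Growth of the determinant}

Let $y\in\Omega$, with $\eta=\re(y-a)\le\eta_0/2$. For $0\le t\le1$,
\[
\re(ty-a)=t\eta+(1-t)\eta_0\ge\eta+(1-t)\eta_0/2 .
\]
Therefore (\ref{phibound}) gives $|F_y(u,t)|\le C/(\eta+2-u-t)$. Both $\int_0^1|F_y(t,t)|dt$ and $\iint|F_y|^2\,du\,dt$ are then at most $C+C\log(\eta_0/\eta)$. Carleman's inequality \cite{ideals},
\[
|\det(I+F_y)|\le\exp\left(\int_0^1|F_y(t,t)|\,dt+\frac12\iint|F_y|^2\,du\,dt\right),
\]
yields, for some $N$,
\begin{equation}
|\tau(y)|\le C\,[\re(y-a)]^{-N}. \label{growth}
\end{equation}

\subsection{The remaining singular point}

Return to the original coordinate, and apply the construction at the four points of $\Gamma$ with outward normals $i^k$, $k=0,1,2,3$. We obtain determinants $\tau_k$ on the convex domains
\[
\Omega_k=\{y:\ \operatorname{dist}(y,D)<\rho/2,\ \re[i^{-k}(y-a)]>0\},
\]
which cover $\bar D\setminus\{a\}$. The collar $\operatorname{dist}(y,\Gamma)<\rho/2$ lies between two convex curves that enclose $a$, so it meets each $\Omega_k$ in a connected set. Each continuation therefore agrees with the given $U$ on that set. The overlap of two neighbouring domains is convex and meets the collar, so the continuations also agree with each other. Thus $U$ is meromorphic in $\bar D\setminus\{a\}$, with only apparent poles.

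It remains to exclude an essential singularity, a higher pole or an accumulation of poles at $a$. Put $z=y-a$. By (\ref{dyson}), neighbouring determinants differ by the exponential of an affine function. So $\tau_0$ continues holomorphically around $a$, and after one turn it is multiplied by some factor $e^{c+c'z}$. The function
\[
\hat\tau=\tau_0\exp\left[-\frac{(c+c'z)\log z}{2\pi i}\right]
\]
is single valued and holomorphic in a punctured disc. By (\ref{growth}), used in the four sectors $|\arg(i^{-k}z)|\le\pi/3$, it is bounded by a power of $1/|z|$. Hence $\hat\tau$ is meromorphic at $a$, and it is not identically zero. It follows that
\[
U=-2(\log\hat\tau)''+\frac1{\pi i}\left(\frac{c}{z^2}-\frac{c'}{z}\right)
\]
has at most a double pole at $a$.

Conversely, suppose that $U$ is meromorphic in $D$, that $U=(\nu^2-\frac14)z^{-2}+O(z^{-1})$ at $a$, and that all other poles are apparent. Then $M$ is conjugate to the local monodromy at $a$. The exponents there are $\frac12\pm\nu$ for every $E$, so $\Delta=-2\cos2\pi\nu$. We have proved the following.

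\begin{theorem}
Let $U$ be holomorphic near the boundary $\Gamma$ of a bounded convex domain $D$. The trace of the monodromy of (\ref{se}) along $\Gamma$ is independent of $E$ if and only if $U$ continues meromorphically to $D$ and there is a point $a\in D$ such that
\begin{enumerate}
\item[(a)] $U=(\nu^2-\frac14)(y-a)^{-2}+O((y-a)^{-1})$ at $a$, for some $\nu\in\mathbb C$;
\item[(b)] the other poles, which are finite in number, are all apparent.
\end{enumerate}
The trace is then $-2\cos2\pi\nu$.
\end{theorem}

Taking $\Gamma$ to be a small circle, we see in particular that an isolated singularity of a single-valued potential is a regular singular point exactly when its Floquet multipliers do not depend on the energy.

\section{Coupling constant quantization}

\subsection{Arbitrary potentials}

Apparent poles are at most double, by Fuchs' theorem, and they are described by Duistermaat and Gr\"unbaum \cite[proposition 3.3]{dg}. A pole $y_j$ is apparent if and only if, for a positive integer $l_j$,
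\begin{equation}
U=\frac{l_j(l_j+1)}{(y-y_j)^2}+\sum_{k\ge0}u_{j,k}(y-y_j)^k,\qquad u_{j,1}=u_{j,3}=\dots=u_{j,2l_j-1}=0. \label{locus}
\end{equation}
We now apply theorem 1 to the potential (\ref{U}) on a large circle, and subtract the principal parts at the poles. Condition (\ref{adm}) becomes $\cos2\pi\nu=\cos2\pi d$. This gives the general criterion.

\begin{theorem}
Let the mass be of the form (\ref{mass}), let $V$ be holomorphic in a punctured neighbourhood of the origin, and let the ordering be arbitrary. Every energy is admissible if and only if
\begin{equation}
U(y)=P(y)+\frac{\mu}{y-a}+\frac{(n+d)^2-\frac14}{(y-a)^2}+\sum_{j=1}^J\frac{l_j(l_j+1)}{(y-y_j)^2},\qquad n\in\mathbb Z, \label{main}
\end{equation}
where $P$ is entire, $\mu$ is a constant, $J\ge0$, the points $a,y_1,\dots,y_J$ are distinct, and (\ref{locus}) holds at each $y_j$. For every other potential the admissible energies form a discrete set, with $O(\sqrt r)$ points in $|E|\le r$.
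\end{theorem}

So a continuum of admissible energies forces every inverse-square coupling in $U$ to take discrete values.

For example, let $m=2/x^4$ and let $V$ be a polynomial in $x$ and $1/x$. Then $y=2/(\hbar x)$, and $U$ can have a pole only at $y=0$. A continuum occurs if and only if $V$ has no term $x^k$ with $k\ge3$, and the coefficient of $x^2$ is $\hbar^2[(n+d)^2-\nu_0^2]/4$ for an integer $n$. The lower terms are free. An arbitrarily weak cubic or quartic term therefore destroys the continuum, and no choice of the ordering or of the other coefficients restores it.

\subsection{Potentials vanishing to second order at the origin}

Let $V=\lambda x^2+O(x^3)$. Then
\[
U=\frac{\nu_\infty^2-\frac14}{y^2}+O(y^{-3}),\qquad \nu_\infty^2=\nu_0^2+\frac{2m_0\lambda}{\hbar^2}.
\]
Suppose that every energy is admissible. At $E=0$ the point $y=\infty$ is regular singular, so $\Delta(0)=-2\cos2\pi\nu_\infty$. By (\ref{adm}),
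\begin{equation}
\lambda=\lambda_n=\frac{\hbar^2}{2m_0}\left[(n+d)^2-\nu_0^2\right]\quad\text{for some }n\in\mathbb Z. \label{lambdan}
\end{equation}
Theorem 2 shows in addition that $U$ is rational, with $P=0$ and $\mu=0$. Comparing the coefficients of $y^{-2}$ at infinity, we have
\begin{equation}
\nu_\infty^2=\nu^2+\sum_jl_j(l_j+1),\qquad \nu\in d+\mathbb Z . \label{sum}
\end{equation}
As $d$ is real, we may take $\nu_\infty\ge0$.

With rationality established, we can follow the descent used in Ref.~\cite{dg}. A \emph{rational Darboux transformation} is a map $U\mapsto\tilde U=U-2(\theta'/\theta)'$, where $\theta''=U\theta$ and $\theta'/\theta$ is rational. Its inverse is of the same kind, with $1/\theta$ in place of $\theta$. For $E\ne0$, the map $\phi\mapsto\phi'-(\theta'/\theta)\phi$ is an isomorphism of the solution spaces. It commutes with the monodromy whenever $\theta'/\theta$ is single valued near infinity, and then $\Delta$ is unchanged. Rational Darboux transformations also preserve the decay $U=O(y^{-2})$, since $\theta'/\theta=O(1/y)$.

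If $\nu_\infty>\frac12$, choose the Frobenius solution $\theta=y^{1/2-\nu_\infty}(1+O(1/y))$ at infinity, which has no logarithm. Then $\tilde U$ is holomorphic at infinity, has the same constant trace, and has $|\nu_\infty-1|$ in place of $\nu_\infty$. By theorem 1, $\tilde U$ is again of the form (\ref{main}) with $P=0$ and $\mu=0$. So $U-\tilde U$ is rational and has no residues, and $\theta'/\theta$ is rational.

After finitely many such steps, $0\le\nu_\infty\le\frac12$. Since $l_j(l_j+1)\ge2$, equation (\ref{sum}) then leaves no room for any pole $y_j$. Reversing the steps, we arrive at the following list.

\begin{theorem}
Let the mass be of the form (\ref{mass}), and let $V=\lambda x^2+O(x^3)$ be holomorphic at the origin. Every energy is admissible if and only if $U$ is obtained from
\[
\frac{\nu_*^2-\frac14}{(y-a)^2},\qquad \nu_*=\operatorname{dist}(d,\mathbb Z),\quad a\in\mathbb C,
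\]
by finitely many rational Darboux transformations. In that case $\lambda$ has one of the values (\ref{lambdan}).
\end{theorem}

The ordering decides which of three families occurs.
\begin{itemize}
\item If $2d\notin\mathbb Z$, the only zero-energy solutions with a rational logarithmic derivative are the powers $(y-a)^{1/2\pm\nu}$. Hence $U=[(n+d)^2-\frac14](y-a)^{-2}$. For $m=2/x^4$, the only even potentials in this family are $V=\lambda_nx^2$.
\item If $d\in\mathbb Z+\frac12$, the chain starts from $U=0$ and gives the Adler--Moser potentials \cite{am}.
\item If $d\in\mathbb Z$, it starts from $-\frac14(y-a)^{-2}$ and gives the even family of Duistermaat and Gr\"unbaum, centred at $a$.
\end{itemize}
These are the three families of bispectral potentials that decay at infinity \cite{dg}, here with a real Bessel index. The orderings of Ref.~\cite{source} have $d=0$, and for them (\ref{lambdan}) with $m_0=2$ reduces to (\ref{old}).

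\subsection{Bounded states and Hermitian ordering}

Ref.~\cite{source} also asks that $\psi$ be bounded on the real line. Take $m=2/x^4$, $V=\lambda x^2$ and $E>0$, with any ordering. Every solution is $x^d$ times a cylinder function of $2\sqrt E/(\hbar x)$. A nonzero solution therefore oscillates near $x=0$ with amplitude proportional to $|x|^{d+1/2}$, and it is bounded there exactly when $d\ge-\frac12$.

At the regular singular point $x=\infty$, a single-valued solution is meromorphic. If it is bounded on the real axis, it behaves as $x^{-n}$ with an integer $n\ge0$, and the indicial equation gives $\nu_\infty^2=(n+d)^2$. Hence bounded single-valued states can exist only if $d\ge-\frac12$ and $\lambda=\lambda_n$ with $n\ge0$. Under these conditions they do exist, since
\[
\psi_n(x)=x^dJ_{n+d}\!\left(\frac{2\sqrt E}{\hbar x}\right)
\]
is $x^{-n}$ times an even entire function of $1/x$. Hermitian orderings have $\sigma=0$ and $d=-\frac32$. They quantize the coupling, but their states are unbounded at the origin, as noted in Ref.~\cite{source} for a single term.

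For $d=0$, theorem 3 also supplies nonpolynomial oscillators with bounded states. Transforming $U=3/(4y^2)$ with $\theta=y^{-1/2}(y^2+4c/\hbar^2)$, $c>0$, we get
\begin{gather*}
V(x)=\frac{\hbar^2x^2}{4}\left[\frac{4(1-cx^2)}{(1+cx^2)^2}-\nu_0^2\right],\\
\psi(x)=\sqrt E\,J_0\!\left(\frac{2\sqrt E}{\hbar x}\right)-\frac{\hbar x}{1+cx^2}\,J_1\!\left(\frac{2\sqrt E}{\hbar x}\right).
\end{gather*}
For every $E>0$, this state is even, bounded, and tends to zero at the origin. The coupling at the origin is $\lambda_2$, while $c$ is free.

\section{Conclusion}

We have classified the $\delta$-type mass systems (\ref{mass}) for which single-valuedness at the origin leaves a continuum of energies. For any ordering and any potential with an isolated singularity at the origin, this happens exactly when the transformed potential has the form (\ref{main}), and its inverse-square couplings are then quantized. The oscillator of Ref.~\cite{source} is the simplest member of this class. The main step was to show that a constant monodromy trace on a convex contour allows only one singular point with nontrivial monodromy inside, and that this point is regular singular. The argument does not cover masses with an additional $x^{-3}$ term or with a pole of higher order, because a loop around the origin is then no longer mapped to a simple closed curve in the $y$ plane.

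\begin{thebibliography}{99}
\bibitem{tiwari} Tiwari A K, Pandey S N, Senthilvelan M and Lakshmanan M 2013 \emph{J. Math. Phys.} {\bf 54} 053506
\bibitem{review} Chithiika Ruby V and Lakshmanan M 2024 \emph{Li\'enard type nonlinear oscillators and quantum solvability} arXiv:2405.01187
\bibitem{trabelsi} Trabelsi A, Madouri F, Merdaci A and Almatar A 2013 \emph{Classification scheme for kinetic energy operators with position-dependent mass} arXiv:1302.3963
\bibitem{source} Chithiika Ruby V, Chandrasekar V K and Lakshmanan M 2022 \emph{Quantum solvability of a nonlinear $\delta$-type mass profile system: Coupling constant quantization} arXiv:2207.14543
\bibitem{dg} Duistermaat J J and Gr\"unbaum F A 1986 \emph{Commun. Math. Phys.} {\bf 103} 177--240
\bibitem{oblomkov} Oblomkov A A 1999 \emph{Theor. Math. Phys.} {\bf 121} 1574--1584
\bibitem{gv} Gibbons J and Veselov A P 2009 \emph{J. Math. Phys.} {\bf 50} 013513
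\bibitem{gm} Grigorev A and Mukhin E 2026 \emph{Monodromy free Schr\"odinger operators and affine $\mathfrak{sl}_2$ master functions} arXiv:2605.30164
\bibitem{ishkin} Ishkin Kh K 2008 \emph{Math. Notes} {\bf 84} 515--528; 2013 \emph{Math. Notes} {\bf 94} 508--523
\bibitem{golubkov1} Golubkov A A 2022 \emph{Differ. Uravn.} {\bf 58} 1032--1038
\bibitem{golubkov2} Golubkov A A 2024 \emph{Itogi Nauki Tekh. Sovrem. Mat. Pril. Temat. Obz.} {\bf 233} 3--13
\bibitem{quesne} Quesne C 2021 \emph{Comment on `Exact solution of the position-dependent effective mass and angular frequency Schr\"odinger equation: harmonic oscillator model with quantized confinement parameter'} arXiv:2105.02707
\bibitem{boas} Boas R P 1954 \emph{Entire Functions} (New York: Academic)
\bibitem{simon} Simon B 1999 \emph{Ann. Math.} {\bf 150} 1029--1057; Gesztesy F and Simon B 2000 \emph{Ann. Math.} {\bf 152} 593--643
\bibitem{marchenko} Marchenko V A 1986 \emph{Sturm--Liouville Operators and Applications} (Basel: Birkh\"auser)
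\bibitem{dyson} Dyson F J 1976 \emph{Commun. Math. Phys.} {\bf 47} 171--183
\bibitem{ideals} Simon B 2005 \emph{Trace Ideals and Their Applications} 2nd edn (Providence: American Mathematical Society) chapter 9
\bibitem{am} Adler M and Moser J 1978 \emph{Commun. Math. Phys.} {\bf 61} 1--30
\end{thebibliography}
\end{document}
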